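\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\B{\mathcal B}\def\M{\mathcal M}
\def\e{{\rm e}}\def\rd{{\rm d}}\def\1{{\bf 1}}
\def\QED{{\bf Q.E.D.}\par\vskip 5pt}

\title{Strong asymptotics of orthogonal polynomials with varying complex weights on arbitrary Boutroux curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We obtain the strong asymptotics of the polynomials orthogonal with respect to $\e^{-NV}$, for every nonconstant polynomial $V$ and every nontrivial linear combination of contours, hard edges included. No genericity or noncriticality is assumed, and no degree is excluded.

Part I attaches a parametrix and an index to a turning point of any order, and builds an outer model problem from them. Part II shows that this problem governs the polynomials and bounds the number of spurious zeroes. Without hard edges there are at most $\deg V-2$ of them, and this is optimal. Part III supplies the required Boutroux curve in all cases.
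\end{abstract}

\section{Introduction and summary}

Let $V$ be a polynomial of degree $d+1\ge1$, so that $\Re V\to+\infty$ in $d+1$ sectors at infinity. A {\bf chain} $\varkappa$ is a finite linear combination of oriented piecewise smooth arcs, with complex coefficients called currents. An arc ends at a finite point or goes to infinity along the central ray of a sector. The net current entering a point or a sector is its {\bf charge}. The finite points of nonzero charge are the {\bf hard edges}, and $q\geq0$ is their number. We assume only that some charge is nonzero.

For fixed $r\in\Z$ and integers $N\to\infty$ we study the polynomials $p\not\equiv0$ with
\begin{equation}\label{orth}
\deg p\le n:=N+r,\qquad \int_\varkappa x^jp(x)\e^{-NV(x)}\rd x=0\quad(0\le j<n).
\end{equation}
These conditions depend on $\varkappa$ only through its charges. A solution always exists, but it need not be unique or have degree $n$.

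Bertola and Mo \cite[Thm.~4.1]{BM} expressed the asymptotics of $p$ through theta functions of a hyperelliptic curve $y^2=Q(x)$. They assume that $q=0$, that the currents are generic, and that the curve is {\bf noncritical}: all zeroes of $Q$ on the zero level of $\Re\int y\,\rd x$ are simple. Their formula also has a theta function in the denominator, which must stay away from zero. Noncriticality is a real restriction. It fails for $V=x^{d+1}/(d+1)$ and a generic chain whenever $d\ge3$ (Sec.~\ref{se:example}).

\subsection{Earlier work}
The existence of the curve was studied by Bertola \cite{Be}. It was proved without regularity assumptions, for prescribed connections between the sectors, by Kuijlaars and Silva \cite{KS}, and with hard edges by Alves and Silva \cite{AS}. The weak limit of the zeroes is described by the theorem of Gonchar and Rakhmanov \cite{GR}.

For positive weights on the real line, strong asymptotics are known in the singular cases too \cite{DKMVZ}, because a vanishing lemma makes the local Riemann--Hilbert problems solvable. For complex weights these problems can be unsolvable. The critical results we know of concern particular singularities, such as the Painlev\'e~I points of the quartic weight \cite{DK,BT}. For non-varying weights, Aptekarev and Yattselev \cite{AY} treat contours in generic position, and Barhoumi and Yattselev \cite{BY} treat a cross with a four-valent vertex.

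\subsection{Asymptotics without hypotheses}
Our main result, Thm.~\ref{main}, removes all the assumptions above. Each turning point $\alpha$ receives an index $\eta_\alpha\geq0$, independent of $N$, which equals $1/4$ at a simple zero of $Q$ that is not a hard edge. The polynomials are asymptotic to solutions of a model problem with singularities $|x-\alpha|^{-\eta_\alpha}$. If $g$ is the genus of the curve, then at most
\begin{equation}\label{gstar}
g_*:=g+\sum_\alpha\lfloor2\eta_\alpha\rfloor\le d-1+q
\end{equation}
zeroes stay away from the cuts, a drop in degree being counted as zeroes at infinity. Among any $g_*+1$ consecutive degrees there is one for which the monic polynomial exists and has an asymptotic formula with error $O(N^{-\delta})$. An example shows that $g_*$ cannot be replaced by $g$, and that for $q=0$ the value $d-1$ is attained for every $d\ge1$.

\subsection{The method}
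We never ask whether a normalized local problem is solvable. Birkhoff factorization always gives a local solution with {\em some} index, and we adapt the outer problem to that index. Nor do we invert an outer parametrix. We regard the polynomial as an approximate section of a vector bundle on the sphere, and these bundles form a compact family.

Changing the singularities of the outer parametrix to fit a local one is an idea from \cite{BL,BT}, and \cite{BY} exhibits the effect of the index $1/2$. The local construction follows the classical solution of the inverse Stokes problem \cite{Bi,Si}. The opening of lenses is that of \cite{DKMVZ,BM}, the Wronskian argument goes back to Laguerre, and the use of Montel's theorem is modelled on the Cartan--Serre finiteness proof.

\section{Notation and main tools}

Vectors are rows, and $+$ denotes the left side of an oriented arc. We put $\sigma_3={\rm diag}(1,-1)$ and
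\[
U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
L(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
J(\rho)=\begin{pmatrix}0&\rho\\-1/\rho&0\end{pmatrix}=L(-1/\rho)U(\rho)L(-1/\rho).
\]

\begin{definition}\label{adapted}
Let $\mu$ be a probability measure whose support $\B$ is a compact finite union of analytic arcs. It defines a Boutroux curve {\bf adapted} to $(V,\varkappa)$ if:
\begin{enumerate}
\item the square of $y=\frac12V'(x)-\int\frac{\rd\mu(s)}{x-s}$ is a rational function $Q$, whose finite poles are simple and lie at hard edges;
\item for some real $\ell$, the function $h=\frac12\Re V(x)-\int\log|x-s|\,\rd\mu(s)-\ell$ is continuous and vanishes on $\B$;
\item some chain with the charges of $\varkappa$ lies in $\{h\ge0\}$ and has nonzero net current $\rho$ on every arc of $\B$.
\end{enumerate}
\end{definition}

Such a curve always exists (Thm.~\ref{exist}). We fix one and take for $\varkappa$ the chain in condition 3. As in \cite{BM}, we call $\{h<0\}$ the sea and $\{h>0\}$ the continents. A {\bf vertex} is a point of $\{h=0\}$ that is a zero of $Q$ or a hard edge.

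\begin{lemma}\label{geom}
Assume conditions 1 and 2. Let $h(x_0)=0$, let $m\ge-1$ be the order of $Q$ at $x_0$, and put $k=m+2$. In a conformal coordinate $z$ centred at $x_0$ we have $|h|=|\Re z^{k/2}|$. Each of the $k$ rays $\Re z^{k/2}=0$ is either a {\bf cut}, which lies in $\B$ and has sea on both sides, or a {\bf shore}, which lies outside $\B$ and separates sea from continent. The number of cuts has the parity of $k$. Moreover $\C\setminus\B$ is connected.
\end{lemma}
{\bf Proof.} Define $z$ by $z^{k/2}=\int_{x_0}^x\sqrt Q\,\rd x$. Off $\B$ we have $(2\partial h)^2=Q$, and $h=0$ on $\B$. Hence, near $x_0$, the set $\B$ is a union of some of the rays, and $h=\pm\Re z^{k/2}$ in each sector. Being superharmonic, $h$ cannot be positive on both sides of a ray. It is harmonic across a ray exactly when it changes sign there. The branch $\xi=\pm z^{k/2}$ with $\Re\xi=h$ is analytic across shores and changes sign across cuts, which gives the parity. On a bounded component of $\C\setminus\B$ the maximum principle would give $h\equiv0$, which is impossible. \QED

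Thus $\B$ is a forest. The points of odd order of $Q$ are vertices on $\B$, they include the leaves of $\B$, and their number is $2g+2$.

We join the components of $\B$ in succession, and the last one to infinity, by smooth {\bf gaps} that avoid the vertices. Let $\Sigma$ be the union of $\B$ and the gaps. On the simply connected domain $\C\setminus\Sigma$ we fix a branch of
\[
G(x)=\tfrac12V(x)-\int\log(x-s)\,\rd\mu(s)-\ell,\qquad \Re G=h .
\]
The functions $G_++G_-$ on $\B$ and $G_+-G_-$ on the gaps are piecewise constant and purely imaginary. The function $\e^{NG}$ has no jump on the last gap.

\paragraph{Frames.} Fix $x_*$ off the chain and let
\[
a(x)=\frac1{2\pi i}\int_\varkappa\Big(\frac1{s-x}-\frac1{s-x_*}\Big)\rd s .
\]
Then $a_+-a_-=\rho$ on the chain. Also $a'=\frac1{2\pi i}\sum_b\frac{c_b}{x-b}$, where $b$ runs over the hard edges and $c_b$ is the charge of $b$. The function $a$ is holomorphic in the sea. Near an arc of $\{h=0\}$ we define the {\bf frame} of that arc:
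\begin{itemize}
\item near a shore, $K=U(a)$, with $a$ continued analytically from the sea;
\item near a cut, $K=U(a)L(\mp1/\rho)$ on the side $\pm$.
\end{itemize}
On a cut the factorization of $J$ gives
\begin{equation}\label{Kjump}
K_+=K_-J(\rho).
\end{equation}

\section{Part I: the model problems}

\subsection{Parametrix at a vertex of any order}
Let $\alpha$ be a vertex, with $m,k,z,\xi$ as in Lemma~\ref{geom} and its proof. Let $c$ be its charge, so that $c=0$ unless $\alpha$ is a hard edge. In the sea near $\alpha$ we have $a=t(x)+a^0(z)$. Here $t$ is holomorphic at $\alpha$, and $a^0=\frac c{2\pi i}\log z+{\rm const}$, with a constant depending on the sector.

We extend the rays, $\xi$ and $a^0$ to the whole plane of a variable $\zeta$. Let $K^0(\zeta)$ be the frame of the nearest ray, formed with $a^0$. It satisfies (\ref{Kjump}). Across the bisector of a sector it is multiplied on the right by a constant matrix, of type $U$ in a continent and of type $L$ in the sea.

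\begin{lemma}\label{local}
There are an entire matrix $Z(\zeta)$, a matrix $P(\zeta)$ holomorphic off the cuts and the origin, and real numbers $\eta\ge0$, $\beta$ and $\delta_0>0$ with the following properties.
\begin{enumerate}
\item $\det Z=\det P=1$, and $P_+=P_-J(\rho)$ on the cuts. In each sector $P=\zeta^{\eta\sigma_3}C\zeta^{\pm i\beta\sigma_3}$, where the constant matrix $C$ and the sign depend on the sector.
\item Uniformly as $\zeta\to\infty$,
\begin{equation}\label{match}
ZK^0\e^{\xi\sigma_3}=P\,\big(\1+O(|\zeta|^{-\delta_0})\big).
\end{equation}
\item If $m$ is odd then $\eta\in\frac14+\frac12\Z$. We have $\eta\le m/4$ if $c=0$, and $\eta\le(m+2)/4$ if $c\ne0$.
\item If $\alpha\notin\B$ then $\eta=\beta=0$, $P=\1$, and the left side of (\ref{match}) is of the form $U(\cdot)$.
\end{enumerate}
\end{lemma}
{\bf Proof.} Suppose first that $\alpha\notin\B$. Then $\xi$ is a polynomial and $K^0=U(a^0)$. Put
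\[
Z=U(\gamma)\e^{-\xi\sigma_3}U(-a^0),\qquad
\gamma(\zeta)=\frac1{2\pi i}\int\frac{(a^0_+-a^0_-)\e^{-2\xi(s)}}{s-\zeta}\,\rd s ,
\]
where the integral is over the bisectors of the continents. This matrix has no jumps and grows at most logarithmically at $0$, so it is entire. Since $\gamma=O(1/\zeta)$, all the claims hold. From now on $\alpha\in\B$.

{\em Step 1: an elementary solution of the jumps.} Let $\Pi$ be the ordered product of the matrices $J(\rho)$ around the origin. If $k$ is even, $\Pi$ is diagonal. If $k$ is odd, it is antidiagonal with determinant $1$, so its eigenvalues are $\pm i$. Choose $C_1\in SL_2(\C)$ and $\nu$ with $C_1\Pi C_1^{-1}=\e^{-2\pi i\nu\sigma_3}$, taking $C_1=\1$ for even $k$ and $\nu=1/4$ for odd $k$.

Starting from $C_1$ and multiplying by the successive jumps, we get constants $C_j$ such that $P^0=\zeta^{\nu\sigma_3}C_j$ in the $j$-th sector satisfies $P^0_+=P^0_-J(\rho)$. For even $k$ each $C_j$ is diagonal or antidiagonal. Put $\beta=\Im\nu$.

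{\em Step 2: a solution near infinity.} The matrix $\Xi=P^0\e^{-\xi\sigma_3}(K^0)^{-1}$ has no jump on the cuts, by (\ref{Kjump}) and $\xi_+=-\xi_-$. On a bisector, $\Xi_-\Xi_+^{-1}-\1$ is a nilpotent matrix of size $O(|\zeta|^{\rm const}\e^{-2|\xi|})$. Multiply it by a smooth cutoff that vanishes for $|\zeta|\le R$ and equals $1$ for $|\zeta|\ge R+1$.

For large $R$ the resulting small-norm Riemann--Hilbert problem has a solution $H$ with $\det H=1$, and $H$ has a uniform asymptotic expansion $\1+H_1/\zeta+\cdots$. The product $H\Xi$ is holomorphic for $|\zeta|>R+1$.

{\em Step 3: an entire solution.} By Birkhoff's factorization theorem \cite{Bi}, a matrix holomorphic and invertible near a circle can be written as $E^{-1}Z$. Here $Z$ is holomorphic and invertible inside the circle, and $E$ is holomorphic and invertible outside it, apart from being meromorphic at $\infty$. Apply this to $H\Xi$. Then $Z=EH\Xi$ extends to an entire matrix. The function $\det Z=\det E$ has no zeroes and polynomial growth, so we may take it to be $1$. We now have
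\begin{equation}\label{EH}
ZK^0\e^{\xi\sigma_3}=EH\zeta^{\nu\sigma_3}C_j ,
\end{equation}
and $EH$ has a Laurent expansion in $1/\zeta$ with determinant $1$.

{\em Step 4: row reduction.} Each row of $EH\zeta^{\nu\sigma_3}$ has an expansion $(u\zeta^\nu,v\zeta^{-\nu})$ with Laurent series $u,v$. Define its degree as $\max(\deg u+\Re\nu,\ \deg v-\Re\nu)$. The coefficients of the terms of this degree form its leading vector in $\C^2\setminus\{0\}$.

Suppose that the two leading vectors are proportional. Then the degrees differ by an integer. Subtracting a monomial multiple of one row from the other lowers the larger degree (or one of the two, if they are equal). The same operation keeps $Z$ entire with determinant $1$. The degrees lie in the discrete set $\Z\pm\Re\nu$, and their sum is nonnegative because the determinant is $1$. So the process stops, with independent leading vectors.

The degrees then add up to zero. After exchanging the rows with a sign, if necessary, they are $\eta\ge0$ and $-\eta$, and
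\[
EH\zeta^{\nu\sigma_3}=\zeta^{\eta\sigma_3}\big(C_0+O(|\zeta|^{-\delta_0})\big)\zeta^{i\beta\sigma_3},\qquad\det C_0=1 .
\]
Put $P=\zeta^{\eta\sigma_3}C_0\zeta^{i\beta\sigma_3}C_j$. This is $P^0$ multiplied on the left by a matrix of Laurent monomials, so it has the same jumps as $P^0$. Either $\beta=0$, or $C_j$ is diagonal or antidiagonal, so $P$ has the stated form. Now (\ref{EH}) gives (\ref{match}). Finally $\eta\in\Z\pm\Re\nu$, which gives the claim for odd $m$.

{\em Step 5: the bound on $\eta$.} Let $(u_1,u_2)$ be the second row of $Z$. By (\ref{match}),
\[
(u_1,u_2)K^0=(f_1\e^{-\xi},f_2\e^{\xi}),\qquad f_1,f_2=O(|\zeta|^{-\eta}).
\]
These bounds persist when $K^0$ and $\xi$ are continued analytically over a disc of radius $|\zeta|^{-m/2}$ about $\zeta$. Hence $f_j'=O(|\zeta|^{m/2-\eta})$. The Wronskian of the two components is therefore
\[
w:=u_1u_2'-u_1'u_2+\frac{c\,u_1^2}{2\pi i\zeta}=f_1f_2'-f_1'f_2+2\xi'f_1f_2=O(|\zeta|^{m/2-2\eta}).
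\]
The function $w$ is entire if $c=0$, and $\zeta w$ is always entire. If $\eta$ exceeds the stated bound, then $\eta>0$ and $w\equiv0$.

In that case $u_1$ and $u_2+a^0u_1$ are proportional. So $(u_1,u_2)=f\cdot(v_1,v_2)$ with $f\not\equiv0$ entire and $v\ne0$ constant. If $c\ne0$ then $v_1=0$, since $a^0$ is not single-valued. Thus $vK^0$ is piecewise constant and nonzero, and $|f|=O(|\zeta|^{-\eta}\e^{|\Re\xi|})$ everywhere.

In a continent with $v_1\neq0$, and in a sea sector with $v_2+a^0v_1\ne0$, we get the better bound $|f|=O(|\zeta|^{-\eta}\e^{-|\Re\xi|})$. This holds on at least one side of every ray, because $\rho\ne0$ on the cuts. So it holds in at least half of the sectors. The mean of $\log|f|$ over $|\zeta|=R$ is then at most $-\eta\log R+O(1)$, which contradicts Jensen's formula. \QED

We fix such data at each vertex, mark them with the subscript $\alpha$, and call $\eta_\alpha$ the {\bf index}. None of them depends on $N$.

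\subsection{The outer problem}
Let $\lambda_\alpha=N^{2/k_\alpha}$. Near $\alpha$ we define
\begin{equation}\label{Phia}
\Phi_\alpha=\lambda_\alpha^{-\eta_\alpha\sigma_3}P_\alpha(\lambda_\alpha z)\e^{N(G-\xi)\sigma_3}=P_\alpha(z)\tau^{\sigma_3},
\qquad \tau=\lambda_\alpha^{\pm i\beta_\alpha}\e^{N(G-\xi)} .
\end{equation}
The factor $\tau$ is a constant of modulus $1$ in each sector. The {\bf model problem} $\M_r$ asks for a row $F=(F_1,F_2)$, holomorphic off $\Sigma$ and the vertices and with continuous boundary values away from the vertices, such that
\begin{align}
&F_+=F_-J\big(\rho\,\e^{-N(G_++G_-)}\big)\ \text{ on }\B,\qquad F_+=F_-\e^{N(G_+-G_-)\sigma_3}\ \text{ on the gaps},\label{M1}\\
&F\Phi_\alpha^{-1}\ \text{ extends holomorphically to each vertex }\alpha,\label{M2}\\
&F_1=O(x^r),\quad F_2=O(x^{-r-1})\qquad(x\to\infty).\label{M3}
\end{align}
The matrix $\Phi_\alpha$ itself has the jumps (\ref{M1}).

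The parameter $N$ enters only through finitely many constants of modulus $1$, namely the exponentials in (\ref{M1}) and the numbers $\tau$. We collect them into a point $\theta_N$ of a torus, and let $\Theta$ be the closure of $\{\theta_N\}$. Replacing $\theta_N$ by $\theta\in\Theta$ defines the problem $\M_r(\theta)$. We call $r$ {\bf regular} at $\theta$ if $\lim_{x\to\infty}x^{-r}F_1\ne0$ for every nonzero solution.

\begin{remark}\label{explicit}\rm
Given (\ref{M1}), condition (\ref{M2}) amounts to $F=O(|z|^{-\eta_\alpha})$ together with $\lfloor2\eta_\alpha\rfloor$ linear conditions. Indeed this growth allows only the first entry of $F\Phi_\alpha^{-1}$ to have a pole, of order at most $\lfloor2\eta_\alpha\rfloor$. The two components of $F$ glue into one function with constant multipliers on the Riemann surface of $y$. So $\M_r$ is a problem of the type solved by theta functions in \cite{BM}, with $g_*-g$ further linear conditions.

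For small $m$, Lemma~\ref{local} determines the index. It is $1/4$ if $m=-1$, or if $m=1$ and $c=0$. At a double zero with $c=0$ it is ${\rm dist}(\Re\nu,\Z)$. If four cuts with outgoing currents $\rho_1,\dots,\rho_4$ meet there, then $\e^{-2\pi i\nu}=\rho_1\rho_3/(\rho_2\rho_4)$.
\end{remark}

\subsection{A compact family of bundles}\label{se:cover}
Choose $R_0$ so large that the vertices, the hard edges, $\B$ and the finite gaps lie in $|x|<R_0$. We also require that for $|x|\geq R_0$ the chain consists of central rays, near which $h\ge{\rm const}\,|x|^{d+1}>0$. Cover the sphere by finitely many open sets $D_i$ of three kinds:
\begin{itemize}
\item small discs $D_\alpha=\{|z|<\varepsilon\}$ around the vertices;
\item $D_\infty=\{|x|>R_0+1\}\cup\{\infty\}$;
\item ordinary discs, whose closures contain no vertex. The closure of each either avoids $\{h=0\}$, or contains no hard edge and is cut in two by a single arc of $\{h=0\}$.
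\end{itemize}
The sets of the first two kinds have disjoint closures. Hence every overlap $D_i\cap D_j$, $i\neq j$, is bounded and stays away from the vertices. Fix open sets $D_i'\Subset D_i$ that still cover the sphere.

On $D_\alpha$ we have the matrix $\Phi_\alpha(\theta)$. On $D_\infty$ put $\Phi_\infty={\rm diag}(x^r,x^{-r-1})$. On an ordinary disc let $\Phi_i(\theta)$ be the locally constant solution of (\ref{M1}) that equals $\1$ on a chosen component of $D_i\setminus\Sigma$. The matrices $T_{ij}(\theta)=\Phi_i\Phi_j^{-1}$ are holomorphic on the overlaps and depend continuously on $\theta$ in the supremum norm.

Writing $F=A_i\Phi_i$ identifies the solutions of $\M_r(\theta)$ with the families $A=(A_i)$ of holomorphic rows that satisfy $A_j=A_iT_{ij}$. These are the sections of a vector bundle of rank two. For an arbitrary family of bounded holomorphic rows put
\[
\|A\|=\max_i\sup_{D_i'}|A_i|,\qquad \Delta_\theta(A)=\max_{i\neq j}\sup_{D_i\cap D_j}|A_j-A_iT_{ij}(\theta)| .
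\]

\begin{lemma}\label{compact}
\begin{enumerate}
\item $\M_r(\theta)$ has a nonzero solution for every $\theta\in\Theta$.
\item Suppose $\theta^l\to\theta$, $\|A^l\|=1$ and $\Delta_{\theta^l}(A^l)\to0$. Then a subsequence of $A^l$ converges in $\|\cdot\|$ to a solution of $\M_r(\theta)$ of norm $1$.
\item Let $\Theta'\subset\Theta$ be a compact set on which the solution space is one-dimensional. Then, for $\theta\in\Theta'$, every family $A$ lies within distance $C\Delta_\theta(A)$ of that space, where $C$ depends only on $\Theta'$.
\end{enumerate}
\end{lemma}
{\bf Proof.} 1. We have $\det\Phi_\infty=1/x$, and all other $\det\Phi_i$ equal $1$. So the bundle has degree $-1$. By the Birkhoff--Grothendieck theorem it is $\mathcal O(j)\oplus\mathcal O(-1-j)$ for some $j\ge0$, and it has a nonzero section.

2. Every point of $D_i$ lies in some $D_j'$, so the $A_i^l$ are uniformly bounded on $D_i$. By Montel's theorem a subsequence converges locally uniformly in each $D_i$, hence in $\|\cdot\|$. The limit has norm $1$ and satisfies $A_j=A_iT_{ij}(\theta)$.

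3. Suppose not. After subtracting a nearest solution and rescaling, we get $\theta^l\to\theta\in\Theta'$ and families $A^l$ of norm $1$, at distance $1$ from the solutions of $\M_r(\theta^l)$, with $\Delta_{\theta^l}(A^l)\to0$. Let $B^l$ be a solution of $\M_r(\theta^l)$ of norm $1$. By part 2, along a subsequence both $A^l$ and $B^l$ converge to nonzero solutions of $\M_r(\theta)$. These limits are proportional, so the distance from $A^l$ to $\C B^l$ tends to $0$. This is a contradiction. \QED

\begin{lemma}\label{count}
The inequality in (\ref{gstar}) holds, and for every $\theta\in\Theta$ we have the following.
\begin{enumerate}
\item Let $F\neq0$ satisfy (\ref{M1}) and (\ref{M2}) and have polynomial growth. Then $F_1\asymp x^{i}$ and $F_2\asymp x^{-j-1}$ at infinity for some integers $i,j$, and
\begin{equation}\label{zerocount}
\#\{\text{zeroes of }F_1\text{ in }\C\setminus\B\}+j-i\le g_* .
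\end{equation}
\item The solution space of $\M_r(\theta)$ has dimension at most $1+g_*/2$. The dimension is $1$ if $r$ is regular.
\item Among any $g_*+1$ consecutive integers at least one is regular at $\theta$.
\end{enumerate}
\end{lemma}
{\bf Proof.} Since $Q$ has degree $2d$ at infinity, $y$ has $d-\frac12\sum_{\alpha\in\B}m_\alpha$ zeroes in $\C\setminus\B$. Put $o_\alpha=\lceil m_\alpha/2-2\eta_\alpha\rceil$. By Lemma~\ref{local}, the number $m_\alpha/2-o_\alpha$ equals $\lfloor2\eta_\alpha\rfloor$ for even $m_\alpha$ and $\lfloor2\eta_\alpha\rfloor+\frac12$ for odd $m_\alpha$. There are $2g+2$ vertices of odd order, so
\begin{equation}\label{sumo}
\sum_{\alpha\in\B}(m_\alpha/2-o_\alpha)=g_*+1 .
\end{equation}
By the same lemma $o_\alpha\ge0$, except that $o_\alpha\ge-1$ at a hard edge. Also $\sum_{\alpha\in\B} m_\alpha/2\le d$. This proves (\ref{gstar}).

1. If one component of $F$ vanished identically, then by (\ref{M1}) so would the other. Both are meromorphic at infinity, so $i$ and $j$ are defined. By (\ref{M1}) the product $W=yF_1F_2$ has no jumps. At a vertex $\alpha\in\B$ it is $O(|z|^{m_\alpha/2-2\eta_\alpha})$, so its order there is at least $o_\alpha$. At the other vertices $F$ is holomorphic.

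Thus $W$ is a nonzero rational function, of degree $d+i-j-1$ at infinity. This degree is the sum of the orders of $W$ at finite points. By (\ref{sumo}), that sum is at least $d-g_*-1$ plus the number of zeroes of $F_1$ in $\C\setminus\B$. This gives (\ref{zerocount}).

2. Let $F,\tilde F$ be as in part 1, with exponents $i,j$ and $\tilde\imath,\tilde\jmath$. The determinant of the matrix with rows $F,\tilde F$ is entire. It tends to $0$ at infinity if $i\le\tilde\jmath$ and $\tilde\imath\le j$, and then it vanishes identically.

In that case divide $F$ by the polynomial whose zeroes are the finite zeroes of the rows $A_i$. Call the result $F^0$, with exponents $i_0,j_0$. Both $F$ and $\tilde F$ are polynomial multiples of $F^0$. Multiplying $F^0$ by a polynomial of degree $l$ gives the exponents $i_0+l$ and $j_0-l$.

The solutions of $\M_r$ are characterized by $i\le r\le j$. So they are all multiples of one $F^0$ by polynomials of degree $l$ with $2l\le j_0-i_0\le g_*$. If $r$ is regular, the functional $\lim x^{-r}F_1$ is injective, so the dimension is $1$ by Lemma~\ref{compact}.

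3. The integer $r$ fails to be regular exactly when some $F$ has $i<r\le j$. Suppose $F$ has this property for $r$, and $\tilde F$ has it for $r+1$. Then $i\le\tilde\jmath$ and $\tilde\imath\le j$, so both are multiples of the same $F^0$. By induction, any run of non-regular integers lies in one interval $(i_0,j_0]$. This interval contains at most $g_*$ integers. \QED

\section{Part II: asymptotics of orthogonal polynomials}

For a polynomial $p$ put
\[
\hat p(x)=p(x)\exp\Big(-N\int\log(x-s)\,\rd\mu(s)\Big).
\]
The estimates below are uniform on compact subsets of $\overline\C\setminus\B$. Near infinity they are understood after division by $x^r$, and on the gaps they refer to boundary values.

\begin{theorem}[Strong asymptotics]\label{main}
Let $V$ be any nonconstant polynomial and $\varkappa$ any chain with a nonzero charge. Fix an adapted curve, which exists by Thm.~\ref{exist}, and fix $r\in\Z$. For each $N$ let $p$ be any nonzero solution of (\ref{orth}). There is $\delta=\delta(V,\varkappa)>0$ for which the following statements hold.
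\begin{enumerate}
\item Every sequence $N\to\infty$ has a subsequence along which $\theta_N\to\theta$ and $c_N\hat p\to F_1$. Here the $c_N$ are nonzero constants and $F$ is a nonzero solution of $\M_r(\theta)$.
\item Suppose that $\theta_N$ stays in a compact subset of $\Theta$ on which the solution space of $\M_r$ is one-dimensional. This is automatic if $g_*\le1$. Then
\[
c_N\hat p=F_1+O(N^{-\delta})
\]
for suitable $c_N$, where $F$ is a solution of $\M_r(\theta_N)$ of norm $1$.
\item Suppose that $\theta_N$ stays in a compact subset of $\Theta$ on which $r$ is regular. Then for large $N$ the solution of (\ref{orth}) is unique up to a factor and has degree $n$. Let $p_n$ be the monic solution, and let $F$ be the solution of $\M_r(\theta_N)$ with $F_1\sim x^r$. Then
\[
\hat p_n=F_1+O(N^{-\delta}),\qquad
\int_\varkappa p_n^2\e^{-NV}\rd x=-2\pi i\,\e^{-2N\ell}\Big(\lim_{x\to\infty}x^{r+1}F_2+O(N^{-\delta})\Big).
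\]
Moreover $\Theta$ is a union of compact sets $\Theta_r,\dots,\Theta_{r+g_*}$ such that $j$ is regular on $\Theta_j$. So for every large $N$ these formul\ae\ hold for at least one of the degrees $n,\dots,n+g_*$.
\item For every neighbourhood $O$ of $\B$ and all large $N$,
\[
n-\deg p+\#\{\text{zeroes of }p\text{ outside }O\}\le g_*\le d-1+q .
\]
\end{enumerate}
\end{theorem}
{\bf Proof.} Put
\[
R(x)=\frac1{2\pi i}\int_\varkappa\frac{p(s)\e^{-NV(s)}}{s-x}\,\rd s,\qquad
Y=\Big(p\,\e^{-NV/2},\ \big(R-a\,p\,\e^{-NV}\big)\e^{NV/2}\Big).
\]
The second component of $Y$ has no jump on the chain and has at most logarithmic singularities. So $Y$ is entire. Expanding the Cauchy kernel and using (\ref{orth}) gives $R=O(x^{-n-1})$. This is uniform in all directions, because the rays of the chain can be rotated slightly.

{\em Opening the lenses.} We assign a frame $K_i$ to each set of the cover in Sec.~\ref{se:cover}.
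\begin{itemize}
\item On $D_\infty$ and on ordinary discs in the sea, $K_i=U(a)$.
\item On ordinary discs in a continent, $K_i=\1$.
\item On an ordinary disc that meets $\{h=0\}$, $K_i$ is the frame of the arc it meets.
\item On $D_\alpha$, $K_\alpha$ is the frame of the nearest ray.
\end{itemize}
There is $h_0>0$ such that $K_i=K_j$ at those points of an overlap where $|h|<h_0$, since both are then the frame of the same arc. At the remaining points $K_i^{-1}K_j$ is bounded, and it has the form $U(\cdot)$ if $h>0$ and $L(\cdot)$ if $h<0$. Hence the rows $X_i=YK_i\e^{NG\sigma_3}$ satisfy
\begin{equation}\label{XX}
X_j=X_i\big(\1+O(\e^{-2Nh_0})\big)\quad\text{on }D_i\cap D_j .
\end{equation}

{\em Local factorization.} We claim that
\begin{equation}\label{fact}
X_i=A_i\,\Phi_i(\theta_N)\,H_i ,
\end{equation}
where $A_i$ is holomorphic in $D_i$, and $H_i=\1+O(N^{-\delta})$ on the part of $D_i$ that lies outside any fixed neighbourhood of the vertices and of $\infty$.

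On an ordinary disc, $X_i$ has the jumps (\ref{M1}) by (\ref{Kjump}). So we can take $H_i=\1$.

On $D_\alpha$ write $\lambda=\lambda_\alpha$. Then $\xi(\lambda z)=N\xi(z)$. Also $K_\alpha=U(t_N)K^0(\lambda z)$, where $t_N=t(x)-\frac c{2\pi i}\log\lambda$ is holomorphic. Define the holomorphic row $A_\alpha$ by
\begin{equation}\label{atvertex}
Y=A_\alpha\,\lambda^{-\eta_\alpha\sigma_3}Z_\alpha(\lambda z)\,U(-t_N).
\end{equation}
Then (\ref{match}) and (\ref{Phia}) give (\ref{fact}). The matrix $H_\alpha$ is the error factor in (\ref{match}) at $\zeta=\lambda z$, conjugated by a diagonal unitary matrix. We take for $\delta$ the least of the numbers $2\delta_0/k_\alpha$ over all vertices.

On $D_\infty$ we have $X_\infty=(\e^{-N\ell}\hat p,\ R\,\e^{N(V/2-G)})=(O(x^r),O(x^{-r-1}))$. Across the chain, its second component jumps by $\rho\,\e^{-2NG}$ times the first. Put
\[
H_\infty=U(x^{-2r-1}\gamma_N),\qquad
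\gamma_N(x)=\frac1{2\pi i}\int_{\varkappa\cap\{|s|>R_0\}}\frac{s^{2r+1}\e^{-2NG(s)}}{s-x}\,\rd s .
\]
On $D_\infty$ the function $\gamma_N$ is exponentially small in $N$ and tends to $0$ at infinity. The row $A_\infty=X_\infty H_\infty^{-1}\Phi_\infty^{-1}$ has no jumps and is bounded, so it is holomorphic in $D_\infty$. This proves the claim.

{\em Passing to the model.} By (\ref{XX}) and (\ref{fact}),
\[
A_j=A_i\big(T_{ij}(\theta_N)+O(N^{-\delta})\big)\quad\text{on }D_i\cap D_j .
\]
Since $Y\not\equiv0$, we can rescale $p$ so that $\|A\|=1$. Every point lies in some $D_j'$, so the last relation bounds all $A_i$ uniformly on $D_i$. It then gives
\begin{equation}\label{defect}
\Delta_{\theta_N}(A)=O(N^{-\delta}).
\end{equation}

To recover $p$, let $L(l_i)$ be the lower triangular factor of $K_i$, with $l_i=0$ if there is none. Then
\begin{equation}\label{recover}
\e^{-N\ell}\hat p=(X_i)_1-l_i\,\e^{2NG}(X_i)_2 .
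\end{equation}
The coefficient $l_i$ is nonzero only in the sea next to a cut. So the last term is exponentially small on compact sets disjoint from $\B$. On $D_\infty$, and on $D_\alpha$ for $\alpha\notin\B$, the matrix $H_i$ is of type $U$ and does not affect the first component. Therefore
\begin{equation}\label{final}
\e^{-N\ell}\hat p=\big(A_i\Phi_i(\theta_N)\big)_1+O(N^{-\delta})
\end{equation}
on the part of $D_i'$ that lies in a given compact subset of $\overline\C\setminus\B$.

Statements 1 and 2 now follow from (\ref{defect}) and (\ref{final}), by parts 2 and 3 of Lemma~\ref{compact} respectively. The remark on $g_*\le1$ is Lemma~\ref{count}(2).

Consider statement 3. By Lemma~\ref{compact}(2), the number $|\lim x^{-r}F_1|$ is bounded below when $F$ ranges over solutions of norm $1$ and $\theta$ over the given compact set. By statement 2, every nonzero solution of (\ref{orth}) therefore has degree exactly $n$ for large $N$. This gives uniqueness. Dividing by the leading coefficient gives the formula for $\hat p_n$. The formula for the norm follows by evaluating the second component of $A_\infty$ at $\infty$, because
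\[
x^{n+1}R\to-\frac1{2\pi i}\int_\varkappa p_n^2\e^{-NV}\rd x .
\]
By Lemma~\ref{compact}(2), the set of $\theta$ at which a given integer is regular is open in $\Theta$. By Lemma~\ref{count}(3), the sets belonging to $r,\dots,r+g_*$ cover $\Theta$. This open cover has a compact refinement.

Finally, suppose that statement 4 fails along a sequence. Pass to a subsequence as in statement 1. The function $x^{-r}\hat p$ vanishes to order $n-\deg p$ at infinity. For the limit, $x^{-r}F_1$ vanishes there to order $r-i\le j-i$. By (\ref{zerocount}), $F_1$ has at most $g_*$ zeroes in $\overline\C\setminus\B$ when these are included. This contradicts Hurwitz's theorem. \QED

\subsection{Asymptotics on the cuts and at the vertices}
The proof also describes $p$ on $\B$. Take $c_N$ and $F$ from statement 1 or 2, and let $\epsilon_N$ be the corresponding error, $o(1)$ or $O(N^{-\delta})$. On the side $\pm$ of a cut, up to the cut itself and away from the vertices, (\ref{recover}) gives
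\[
c_N\hat p=F_1\pm\rho^{-1}\e^{2NG}F_2+O(\epsilon_N).
\]
On all of $D_\alpha'$, (\ref{atvertex}) gives
\[
c_N\,p\,\e^{N\ell-NV/2}=\big(F\Phi_\alpha^{-1}+O(\epsilon_N)\big)\,\lambda_\alpha^{-\eta_\alpha\sigma_3}Z_\alpha(\lambda_\alpha z)\begin{pmatrix}1\\0\end{pmatrix}.
\]

\begin{remark}\rm
In the setting of \cite{BM} all indices equal $1/4$ and $g_*=g$. By Remark~\ref{explicit}, $\M_r$ is then the first row of the model problem of that paper, and $F_1$ in statement 3 is the theta quotient found there. If the Airy parametrices of \cite{BM} are used for $Z_\alpha$, the proof gives $\delta=1$. Statements 1 and 4 also cover the degrees for which the theta function in the denominator vanishes or is small.
\end{remark}

\section{Part III: existence of the adapted curve}

We call the hard edges and the $d+1$ sectors the {\bf terminals}. A partition $\mathcal P$ of the terminals is {\bf balanced} if each block has total charge zero and the induced partition of the sectors is non-crossing. The partition with a single block is balanced.

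In a balanced partition no block consists of one hard edge, and some block has at least two elements. So $\mathcal P$ defines a class of contours $\mathcal T(\mathcal P)$ as in \cite[Def.~2.2]{AS}. Each member of the class is a finite union of piecewise smooth arcs that connects the terminals within each block. The class contains every disjoint union of piecewise smooth trees, one for each block with at least two elements, joining the terminals of that block and reaching the sectors along their central rays. Put
\[
I(\omega)=\iint\log\frac1{|x-s|}\,\rd\omega(x)\rd\omega(s)+\int\Re V\rd\omega ,
\]
and let $I(\Gamma)$ be the minimum of $I(\omega)$ over probability measures on $\Gamma$. We use the following result, proved in \cite[Thm.~2.3]{KS} for $q=0$ and in \cite[Thm.~2.5]{AS} in general.

\begin{quote}\em
The supremum of $I(\Gamma)$ over $\mathcal T(\mathcal P)$ is attained at a contour $\Gamma$. Its equilibrium measure $\mu$ is supported on a compact finite union $\B$ of analytic arcs, satisfies condition 1 of Def.~\ref{adapted}, and has density $|Q|^{1/2}/\pi$ with respect to arclength. For a suitable $\ell$ we have $h=0$ on $\B$ and $h\ge0$ on $\Gamma$.
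\end{quote}

For a given partition some currents on $\B$ may vanish. We avoid this by optimizing over the partition as well.

\begin{theorem}\label{exist}
For every $V$ and every chain $\varkappa$ with a nonzero charge there is an adapted Boutroux curve. The measure $\mu$ is unique.
\end{theorem}
{\bf Proof.} Among the finitely many balanced partitions choose one with the largest max-min value. Let $\Gamma,\mu,h$ belong to it. The density of $\mu$ has at worst inverse square root singularities, so $h$ is continuous. Thus conditions 1 and 2 hold, and Lemma~\ref{geom} applies.

The set $S=\{h\ge0\}$ contains the hard edges and the far part of each central ray. By Lemma~\ref{geom} each of its components is connected by piecewise smooth paths. Since $S\supset\Gamma$, the terminals in each component form a union of blocks, and so have total charge zero. Joining them by paths in $S$, we obtain a chain in $S$ with the charges of $\varkappa$.

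Let $\gamma$ be an open arc of $\B$ between two consecutive vertices. Both sides of $\gamma$ are sea, so the net current on $\gamma$ is constant. Suppose that it is zero. Then the chain lies in $S\setminus\gamma$, and each component of this set has total charge zero.

These components define a partition $\mathcal P'$ of the terminals. It is non-crossing by the Jordan curve theorem, hence balanced. Choosing trees inside the components gives a contour $\Gamma'\in\mathcal T(\mathcal P')$ contained in $S\setminus\gamma$. Its equilibrium measure $\omega$ differs from $\mu$, because $\mu(\gamma)>0$. Therefore
\[
I(\Gamma')-I(\Gamma)=2\int h\,\rd\omega+\iint\log\frac1{|x-s|}\,\rd(\omega-\mu)(x)\,\rd(\omega-\mu)(s)>0 .
\]
Indeed $h\ge0$ on $\Gamma'$, and a nonzero signed measure of total mass zero has positive logarithmic energy. This contradicts the choice of the partition. So condition 3 holds.

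For uniqueness, Thm.~\ref{main}(1) gives $p'/(Np)\to\frac12V'-y$ along a subsequence, at all but finitely many points of $\C\setminus\B$. For two adapted curves we can use a common subsequence. The two measures then have the same Cauchy transform almost everywhere, so they coincide. \QED

\subsection{An example: the bounds are attained}\label{se:example}
Let $V=x^{d+1}/(d+1)$ with $d\ge1$. Let $\varkappa$ consist of the outgoing rays $\arg x=2\pi j/(d+1)$, $0\le j\le d$, with nonzero currents $\rho_j$ of sum zero. The adapted curve is
\[
y^2=\tfrac14x^{d-1}(x^{d+1}-4),\qquad \B=\{x:\ x^{d+1}\in[0,4]\}.
\]
To check this, put $u=x^{(d+1)/2}$. Then $y\,\rd x=\frac1{d+1}\sqrt{u^2-4}\,\rd u$, so $h$ is a multiple of the pull-back of the function $h$ for the semicircle law. It vanishes on $\B$ and is positive on the rest of the rays. The origin is a zero of $Q$ of order $d-1$ lying on $\B$. So the curve is critical for $d\ge3$, whatever the nonzero currents are. Its genus is $g=\lfloor d/2\rfloor$.

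Now take $\rho_j=\e^{-2\pi ij/(d+1)}$. The moment of $x^k$ then vanishes unless $d+1$ divides $k$. Let $n=(d+1)l+d$ and $p=x\,f(x^{d+1})$ with $\deg f\le l$. Only $l$ of the conditions (\ref{orth}) are nontrivial, so there is a solution with $f\not\equiv0$. It satisfies $n-\deg p\ge d-1$.

By Thm.~\ref{main}(4) we get $g_*=d-1$, and the bound there is attained. For $d\ge3$ this exceeds $g$. For $d\geq2$, (\ref{sumo}) forces $o_0=0$, and hence $\eta_0=(d-1)/4$. So the bound $\eta\le m/4$ in Lemma~\ref{local} is attained for every $m\ge1$.

For $d\ge3$ and $n=(d+1)l+2$, both $p$ and $xp$ solve (\ref{orth}). Thus the leading term need not be unique, and some hypothesis like the one in Thm.~\ref{main}(2) is necessary.

\section{Conclusion}
For a fixed polynomial potential and a fixed chain, strong asymptotics hold with no further hypothesis. A critical point affects the leading term only through the matrix $P_\alpha$ of Lemma~\ref{local}. It adds at most $\lfloor2\eta_\alpha\rfloor$ to the number of spurious zeroes allowed by the genus.

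\subsection{Outlook}
Three questions are not settled here. For vertices of high order we bound the index, but we have no closed formula for it in terms of the currents. Our estimates are for fixed $V$ and $\varkappa$, so they do not describe double scaling limits. Finally, we do not treat potentials with finite poles or logarithmic terms. There the functional is no longer determined by the charges, and Part III would need a different argument.

\begin{thebibliography}{99}
\bibitem{AS} V. Alves, G. L. F. Silva, {\em The P\'olya--Tchebotarev problem with semiclassical external fields}, arXiv:2403.00719.
\bibitem{AY} A. I. Aptekarev, M. L. Yattselev, {\em Pad\'e approximants for functions with branch points: strong asymptotics of Nuttall--Stahl polynomials}, Acta Math. 215 (2015).
\bibitem{BY} A. Barhoumi, M. L. Yattselev, {\em Asymptotics of polynomials orthogonal on a cross with a Jacobi-type weight}, arXiv:1911.10533.
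\bibitem{Be} M. Bertola, {\em Boutroux curves with external field: equilibrium measures without a minimization problem}, arXiv:0705.3062.
\bibitem{BL} M. Bertola, S. Y. Lee, {\em First colonization of a spectral outpost in random matrix theory}, Constr. Approx. 30 (2009).
\bibitem{BM} M. Bertola, M. Y. Mo, {\em Commuting difference operators, spinor bundles and the asymptotics of orthogonal polynomials with respect to varying complex weights}, Adv. Math. 220 (2009); arXiv:math-ph/0605043.
\bibitem{BT} M. Bertola, A. Tovbis, {\em Asymptotics of orthogonal polynomials with complex varying quartic weight: global structure, critical point behaviour and the first Painlev\'e equation}, Constr. Approx. 41 (2015); arXiv:1108.0321.
\bibitem{Bi} G. D. Birkhoff, {\em A theorem on matrices of analytic functions}, Math. Ann. 74 (1913).
\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, X. Zhou, {\em Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory}, Comm. Pure Appl. Math. 52 (1999).
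\bibitem{DK} M. Duits, A. B. J. Kuijlaars, {\em Painlev\'e I asymptotics for orthogonal polynomials with respect to a varying quartic weight}, Nonlinearity 19 (2006).
\bibitem{GR} A. A. Gonchar, E. A. Rakhmanov, {\em Equilibrium distributions and degree of rational approximation of analytic functions}, Mat. Sb. 134 (1987).
\bibitem{KS} A. B. J. Kuijlaars, G. L. F. Silva, {\em S-curves in polynomial external fields}, J. Approx. Theory 191 (2015); arXiv:1311.7026.
\bibitem{Si} Y. Sibuya, {\em Linear Differential Equations in the Complex Domain: Problems of Analytic Continuation}, Amer. Math. Soc., 1990.
\end{thebibliography}
\end{document}
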